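\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propose}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notations}[thm]{Notations}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\m}{{\bf m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{$F$-thresholds and socles for torus actions of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
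We show that if $R$ is a normal positively graded domain over $\overline{\F}_p$,
of any dimension $d\geq 2$, with a torus action of complexity one, then the
$F$-threshold $c^J(\fa)$ is rational for every homogeneous ideal $\fa$ and every
$\m$-primary ideal $J$, homogeneous or not.

For these rings we also prove that $\ell(\Soc(R/J^{[p^e]}))/p^{e(d-2)}$ has a
rational limit along each residue class of $e$ modulo a fixed integer. The limits
can be distinct, in every dimension and every characteristic. This answers a
question of J.~Li in the negative.

The proofs rest on the fact that the cohomology of modified Frobenius pull-backs of
a vector bundle on a curve is computed by a finite automaton.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be the algebraic closure of $\F_p$. By a {\em ring of complexity one} we
mean a normal domain $R=\oplus_{w\in\Z^n}R_w$, finitely generated over $R_0=k$ and
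of dimension $d=n+1\geq 2$, such that the weights of $R$ generate $\Z^n$ and some
linear form $w\mapsto |w|\in\Z$ is positive on all the nonzero weights. Let
$\m=\oplus_{w\neq 0}R_w$. The word {\em homogeneous} refers to the $\Z^n$-grading,
and $q$ stands for $p^e$.

For $d=2$ these are the normal $\N$-graded domains. In higher dimension the class
contains the normal trinomial hypersurfaces such as $x_1^ax_2^b+x_3^c+x_4^h=0$, the
cones over split projective bundles on curves of any genus, and (after coarsening
the grading) the normal positively graded toric rings.

For a proper ideal $J$ and a nonzero ideal $\fa\subseteq\sqrt J$ one puts
$$\nu^J_{\fa}(q)=\max\{t\mid \fa^t\not\subseteq J^{[q]}\}\quad\mbox{and}\quad
c^J(\fa)=\lim_{q\to\infty}\nu^J_{\fa}(q)/q.$$
The {\em $F$-threshold} $c^J(\fa)$ was defined in [MTW] for regular rings and in
[HMTW] in general, and the limit always exists by [DNP]. It is asked in [HMTW]
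whether this number is rational.

The answer is affirmative for regular rings essentially of finite type over an
$F$-finite field ([BMS]), and there are combinatorial formulas for monomial ideals
in toric rings ([Hi]). For singular rings without such a combinatorial structure,
the closest result we know is the following, which extends results of [L] and [TW].

\vspace{5pt}
\noindent{\bf Theorem}~([T2]).\quad{\em Let $R$ be a standard graded domain of
dimension two over a perfect field of characteristic $p$, and let $J$ be a graded
ideal of finite colength. Then $c^J(\m)$ is given by one of the strong
Harder-Narasimhan (HN) slopes of the syzygy bundle of $J$. In particular it is
rational.}
\vspace{5pt}

The use of syzygy bundles and their strong HN slopes in this subject goes back to
[B1] and [T1]. It depends on the fact that, in dimension two, all of $R/J^{[q]}$ is
governed by the Frobenius pull-backs of a single bundle.

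This is no longer so when $d\geq 3$. Each weight space of $R/J^{[q]}$ is still
governed by a bundle on a curve, but the bundle changes with the weight $w$. Its
slopes vary with $w/q$ in a fractal manner, as one sees already for the syzygy gaps
of [Te]. So no finite set of HN slopes describes $R/J^{[q]}$, and an $F$-threshold
becomes the supremum of a fractal set.

Here we describe these bundles by a recursion on the base $p$ digits of $w$, and
show that the recursion has finitely many states. This gives the following (in
Section~4).

\vspace{5pt}
\noindent{\bf Theorem~A}.~~{\it Let $R$ be a ring of complexity one. Let $J$ be a
proper ideal which is either $\m$-primary or homogeneous, and let
$\fa\subseteq\sqrt J$ be a nonzero homogeneous ideal. Then
\begin{enumerate}
\item $c^J(\fa)$ is a rational number, and
\item $\nu^J_{\fa}(p^e)-c^J(\fa)p^e$ is an eventually periodic function of $e$.
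\end{enumerate}}
\vspace{5pt}

In particular the diagonal $F$-threshold $c^{\m}(\m)$ is rational.

Next we consider the length $s_J(e)=\ell(\Soc(R/J^{[p^e]}))$ of the socle, for an
$\m$-primary ideal $J$. Its order of growth is at most $p^{e(d-2)}$ (see [Y], [L]
and Lemma~\ref{bound}). In [L], Li raised the question whether
$s_J(e)/p^{e(d-2)}$ has a limit, and computed it for certain hypersurfaces. We prove
(in Section~5)

\vspace{5pt}
\noindent{\bf Theorem~B}.~~{\it Let $R$ be a ring of complexity one and let $J$ be
an $\m$-primary ideal. Then
\begin{enumerate}
\item $\sum_e s_J(e)z^e$ is a rational function, and
\item there is $N\geq 1$ such that, for each $i$, the sequence $s_J(e)/p^{e(d-2)}$
has a rational limit as $e\to\infty$ with $e\equiv i\pmod N$.
\end{enumerate}}
\vspace{5pt}

The passage to residue classes cannot be avoided, so the answer to Li's question is
negative. For $d=2$, periodic behaviour of the resolutions of Frobenius powers was
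found earlier in [KRV].

\vspace{5pt}
\noindent{\bf Theorem~C}.~~{\it For every prime $p$ and every $d\geq 2$ there is a
standard graded normal toric ring $R$ of dimension $d$ for which
$s_{\m}(e)/p^{e(d-2)}$ does not converge.}
\vspace{5pt}

The same method gives the condition (LC) of Hochster and Huneke [HH] for homogeneous
ideals. For graded ideals this condition was known when $\dim R/J=1$ ([Hu], [V]).

\vspace{5pt}
\noindent{\bf Theorem~D}.~~{\it Let $R$ be a ring of complexity one and let $J$ be
a homogeneous ideal. Then there is an integer $C$ such that
$\m^{Cq}H^0_{\m}(R/J^{[q]})=0$ for all $q$.}
\vspace{5pt}

We do not settle the question of [HMTW] for arbitrary rings, nor for a
nonhomogeneous ideal $\fa$. Also, unlike [T2], we need the ground field to be
algebraic over $\F_p$, because we use that a bounded family of bundles has finitely
many members over a finite field. This finiteness was used to get periodicity in
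[LS] and [B2]. The idea of combining such a finiteness with a recursion on digits is
due to Monsky and Teixeira [MT], who treated colengths in two variables.

The paper is arranged as follows.

Section~2 collects what we need about finite automata.

In Section~3 we introduce the {\em type} of a framed bundle, and show that a
Frobenius pull-back followed by a bounded modification acts on the finite set of
types. We deduce Theorem~\ref{system}, on linear equations in Riemann-Roch spaces,
which is the main tool.

In Section~4 we translate membership in $J^{[q]}$ into such equations and prove
Theorems~A and~D. Section~5 contains the proofs of Theorems~B and~C.

\section{Definable functions}

\begin{notations}\label{def}
We write an element of $\N^N$ as a word in the alphabet $\{0,\ldots,p-1\}^N$, using
base $p$ expansions with the most significant digit first and with any number of
leading zeros. A subset of $\N^N$ is {\em definable} if the words of its elements
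form a regular language, {\em i.e.}, are recognized by a finite automaton. A subset
$Y\subseteq\Z^N$ is definable if $\{(a,b)\in\N^{2N}\mid a-b\in Y\}$ is. A function is
definable if its graph is. We write $\|\cdot\|$ for the sup norm.

We use the following theorem of B\"uchi and Bruy\`ere (see [BHMV]) without further
mention. The set of powers of $p$ is definable, and so is every set given by a first
order formula built from $+$, $<$ and definable sets. In particular maxima, integer
parts of rational linear forms, compositions, and definitions by finitely many
definable cases all preserve definability.
\end{notations}

\begin{lemma}\label{register}
Let ${\mathcal T}$ be a finite set. For each $\tau\in{\mathcal T}$ and each
$a\in\{0,\ldots,p-1\}^N$, let $\delta(\tau,a)\in{\mathcal T}$ and
$c(\tau,a)\in\Z^\rho$ be given. Fix $(\tau_0,m_0)\in{\mathcal T}\times\Z^\rho$. For
$x=\sum_{j=1}^ep^{e-j}a_j\in\{0,\ldots,q-1\}^N$, with digit vectors $a_j$, put
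$$\tau_j=\delta(\tau_{j-1},a_j)\quad\mbox{and}\quad m_j=p\,m_{j-1}+c(\tau_{j-1},a_j).$$
Then $(q,x)\mapsto(\tau_e,m_e)$ is definable.
\end{lemma}
\begin{proof}
Let $x_{\tau,a}=\sum p^{e-j}$, where the sum is over those $j$ for which
$(\tau_{j-1},a_j)=(\tau,a)$. An automaton can wait for the nonzero digit of $q$,
then follow the states $\tau_j$ and check the digits of all the $x_{\tau,a}$. Hence
$\tau_e$ and the $x_{\tau,a}$ are definable functions of $(q,x)$. Finally
$m_e=qm_0+\sum_{\tau,a}x_{\tau,a}c(\tau,a)$.
\end{proof}

\begin{lemma}\label{growth}
\begin{enumerate}
\item Let $\nu:\{p^e\mid e\geq 0\}\to\N$ be definable. Then $\nu(q)=O(q)$. Moreover
there are $N\geq 1$ and $a_i,b_i\in\Q$ such that $\nu(p^e)=a_ip^e+b_i$ for all
$e\gg0$ with $e\equiv i\pmod N$.
\item Let $Y\subseteq\{p^e\mid e\geq0\}\times\N^r$ be definable, and suppose that
$\|y\|\leq C_0q$ for $(q,y)\in Y$. Let $s(e)=\#\{y\mid(p^e,y)\in Y\}$. Then
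$\sum_es(e)z^e\in\Q(z)$. If $s(e)=O(p^{e\kappa})$, where $\kappa\in\N$, then
$s(e)/p^{e\kappa}$ has a rational limit along each residue class of $e$ modulo some
$N\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)\quad Take a deterministic automaton for the graph of $\nu$. Suppose that the
number of digits of $\nu(q)$ exceeds that of $q$ by more than the number of states.
Then a state is repeated before the nonzero digit of $q$ is read. Deleting the loop
gives an accepted pair $(q,\nu')$ with $\nu'<\nu(q)$, which is absurd. Hence there is
$K$ such that $\nu(q)<p^Kq$ for all $q$.

The expansions of length $e+K$ of the numbers $\nu(p^e)$ form a regular language with
exactly one word of each length $\geq K$. A regular language with a bounded number
of words of each length is a finite union of sets $\{xy^jz\mid j\geq0\}$, where
$x,y,z$ are words ([PS]). If $y$ has length $h>0$ then the number with expansion
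$xy^jz$ is $ap^{jh}+b$, with $a,b\in\Q$ independent of $j$. The assertion follows.

\vspace{5pt}
\noindent(2)\quad For $p^K>C_0$, the number $s(e)$ counts the words of length $e+K$
in a regular language. So its generating series is $\N$-rational. By the theorems of
Berstel and Soittola ([BR], Chapter~8), there is $N$ such that each series
$f_i(z)=\sum_js(Nj+i)z^j\in\Q(z)$ is a polynomial or has a unique pole of least
modulus, which is then real and positive.

The bound on $s(e)$ implies that this pole is $\geq p^{-N\kappa}$, and that it is
simple if equality holds. Hence $s(Nj+i)/p^{Nj\kappa}$ tends to the value of
$(1-p^{N\kappa}z)f_i(z)$ at $z=p^{-N\kappa}$, which is rational.
\end{proof}

\section{Frobenius pull-backs of framed bundles}

\begin{notations}\label{curve}
In this section $X$ is a nonsingular, geometrically connected, projective curve of
genus $g$ over a finite field $k_0$, with function field $K$ and absolute Frobenius
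map $F$. We fix a finite set $\Sigma\subset X(k_0)$, which we also view as a reduced
divisor, a uniformizer $t_P$ at each $P\in\Sigma$, and a point
$\infty\in X(k_0)\setminus\Sigma$. Bundles and their maps are defined over $k_0$.

We fix a rank $\rho\geq1$. The bundles of rank $\leq\rho$ whose HN slopes lie in a
given bounded interval form a bounded family, hence fall into finitely many
isomorphism classes. In particular there are finitely many semistable bundles of
rank $\leq\rho$, up to twists by $\sO_X(\infty)$. Applying this to the HN quotients
of a bundle, we find $b\geq0$ such that
\begin{equation}\label{slopes}
\mu_{min}(F^*G)\geq p\,\mu_{min}(G)-b\quad\mbox{and}\quad
\mu_{max}(F^*G)\leq p\,\mu_{max}(G)+b
\end{equation}
for every $G$ of rank $\leq\rho$. We put $B=2b+2g+\#\Sigma$.

A sequence of nonzero bundles $G_1,\ldots,G_s$ is {\em separated} if
$\mu_{min}(G_j)>\mu_{max}(G_{j+1})+B$ for all $j<s$.
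\end{notations}

\subsection{Framed bundles}

Let $E$ be a bundle of rank $\rho$ with {\em local bases}, {\em i.e.}, with a basis
$v_{P,1},\ldots,v_{P,\rho}$ of the stalk $E_P$ for each $P\in\Sigma$. For
$x\in\Z^{\Sigma\times\rho}$, let $E[x]$ be the bundle which is equal to $E$ outside
$\Sigma$ and has the local bases $t_P^{-x_{P,i}}v_{P,i}$. The bundle $F^*E$ has the
local bases $F^*v_{P,i}$. Clearly
\begin{equation}\label{rules}
(E[x])[x']=E[x+x']\quad\mbox{and}\quad F^*(E[x])=(F^*E)[px].
\end{equation}

A {\em frame} of $E$ is an ordered basis of the fibre of $E$ at each $P\in\Sigma$.
Local bases determine a frame. For a digit vector
$a\in\{0,\ldots,p-1\}^{\Sigma\times\rho}$ we write $F_aE=(F^*E)[a]$.

\begin{lemma}\label{frame}
The framed bundle $F_aE$ depends only on the framed bundle $E$, and not on the local
bases lifting the frame.
\end{lemma}
\begin{proof}
Two lifts of the frame at $P$ differ by a matrix $(h_{ij})$ which is the identity
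modulo $t_P$. The corresponding bases of $F_aE$ differ by the matrix
$(t_P^{a_{P,i}-a_{P,j}}h_{ij}^p)$. Since $|a_{P,i}-a_{P,j}|<p$, this matrix is
regular at $P$ and is again the identity modulo $t_P$.
\end{proof}

\begin{lemma}\label{split}
Let $0=E_0\subset E_1\subset\cdots\subset E_s=E$ be a filtration by subbundles whose
quotients $G_j=E_j/E_{j-1}$ form a separated sequence. Then every splitting of the
induced filtration of $E|_\Sigma$ extends to a splitting $E\simeq\oplus_jG_j$.
\end{lemma}
\begin{proof}
For $j\geq2$, the obstruction to finding a section $G_j\to E_j$ with the given
restriction to $\Sigma$ lies in $H^1(X,G_j^\vee\otimes E_{j-1}(-\Sigma))$. This space
is dual to $\Hom(E_{j-1},G_j\otimes\omega_X(\Sigma))$, which is zero because
$$\mu_{min}(E_{j-1})\geq\mu_{min}(G_{j-1})>\mu_{max}(G_j)+2g-2+\#\Sigma.\qedhere$$
\end{proof}

\subsection{The type of a framed bundle}

\begin{defn}\label{type}
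A {\em block} is a nonzero bundle $G$ such that $0\leq\deg G<\rank G\leq\rho$ and
any two consecutive HN slopes of $G$ differ by at most $B$. There are finitely many
blocks up to isomorphism, and we fix one in each class.

A {\em type} is a tuple $\tau=(G_1,\ldots,G_s,\phi)$, where the $G_j$ are blocks of
total rank $\rho$ and $\phi$ is a frame of $\oplus_jG_j$. As $k_0$ is finite, the set
${\mathcal T}$ of types is finite. For $m\in\Z^s$ we have the framed bundle
$$E(\tau,m)=\Big(\bigoplus_jG_j(m_j\infty),\ \phi\Big),$$
which makes sense as $\infty\notin\Sigma$. We call $(\tau,m)$ {\em separated} if the
sequence $\{G_j(m_j\infty)\}_j$ is separated.
\end{defn}

\begin{rmk}\label{exist}
Cut the HN filtration of a nonzero bundle of rank $\leq\rho$ at those places where
the slope drops by more than $B$. By Lemma~\ref{split}, the bundle is the direct sum
of a separated sequence of twists of blocks. In particular every framed bundle of
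rank $\rho$ is isomorphic to $E(\tau,m)$ for some separated pair $(\tau,m)$.
\end{rmk}

The integers $m_j$ are unbounded. The next result says that they have no influence
on the way the type changes under $F_a$.

\begin{propose}\label{step}
Let $\tau=(G_1,\ldots,G_s,\phi)$ be a type and let $a$ be a digit vector. Then there
are a type $\tau'=(G'_1,\ldots,G'_{s'},\phi')$, a nondecreasing map
$\pi:\{1,\ldots,s'\}\to\{1,\ldots,s\}$ and $c\in\Z^{s'}$ such that
\begin{enumerate}
\item $\sum_{\pi(i)=j}\rank G'_i=\rank G_j$ for every $j$, and
\item if $(\tau,m)$ is separated and $m'_i=p\,m_{\pi(i)}+c_i$, then $(\tau',m')$ is
separated and $F_aE(\tau,m)\simeq E(\tau',m')$ as framed bundles.
\end{enumerate}
\end{propose}
\begin{proof}
Let ${\tilde E}=F_aE(\tau,0)$. It lies between $\oplus_jF^*G_j$ and
$\oplus_jF^*G_j((p-1)\Sigma)$. Let ${\tilde E}_j$ be the saturation of
$\oplus_{i\leq j}F^*G_i$ in ${\tilde E}$, and let
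${\tilde G}_j={\tilde E}_j/{\tilde E}_{j-1}$. Then
\begin{equation}\label{between}
F^*G_j\subseteq{\tilde G}_j\subseteq F^*G_j((p-1)\Sigma).
\end{equation}

We make two choices, which depend only on $(\tau,a)$. First we choose a splitting of
the filtration of ${\tilde E}|_\Sigma$. It carries the frame of ${\tilde E}$ to a
frame ${\tilde\phi}$ of $\oplus_j{\tilde G}_j$. Secondly, by Remark~\ref{exist}, we
choose isomorphisms
\begin{equation}\label{refine}
{\tilde G}_j\simeq\bigoplus_{\pi(i)=j}G'_i(c_i\infty),
\end{equation}
where, for each $j$, the summands form a separated sequence of twists of blocks.
These isomorphisms carry ${\tilde\phi}$ to a frame $\phi'$ of $\oplus_iG'_i$. This
defines $\tau'$, $\pi$ and $c$, and (1) holds.

Now let $(\tau,m)$ be separated. On $X\setminus\{\infty\}$ the framed bundle
$F_aE(\tau,m)$ is equal to ${\tilde E}$. The filtration $\{{\tilde E}_j\}_j$ extends
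to it, with quotients ${\tilde G}_j(pm_j\infty)$. By (\ref{slopes}) and
(\ref{between}),
$$\mu_{min}({\tilde G}_j(pm_j\infty))-\mu_{max}({\tilde G}_{j+1}(pm_{j+1}\infty))
>pB-2b-(p-1)\#\Sigma\geq B.$$
So these quotients form a separated sequence. By Lemma~\ref{split}, the chosen
splitting over $\Sigma$ extends to $X$, and therefore
$$F_aE(\tau,m)\simeq\Big(\bigoplus_j{\tilde G}_j(pm_j\infty),\ {\tilde\phi}\Big).$$
Twisting (\ref{refine}) by $\sO_X(pm_j\infty)$ does not change it over $\Sigma$. Hence
the right hand side is isomorphic to $E(\tau',m')$. The pair $(\tau',m')$ is
separated, by the choice of (\ref{refine}) and the above inequality.
\end{proof}

\begin{propose}\label{h0}
Let $E$ be a bundle of rank $\rho$ with local bases, and let $C_0\in\N$. Then the
function
$$(q,x)\mapsto h^0(X,(F^{e*}E)[x]),\quad\mbox{for}\quad q=p^e,\quad
x\in\Z^{\Sigma\times\rho},\quad\|x\|\leq C_0q,$$
is definable.
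\end{propose}
\begin{proof}
Write $x=qx^0+\sum_{j=1}^ep^{e-j}a_j$, where the $a_j$ are digit vectors. There are
finitely many possibilities for $x^0$, each given by linear inequalities in $(q,x)$.
So we may fix $x^0$. By (\ref{rules}) and Lemma~\ref{frame},
$$(F^{e*}E)[x]=F_{a_e}\cdots F_{a_1}(E[x^0]).$$
Choose a separated pair representing $E[x^0]$, and apply Proposition~\ref{step} $e$
times.

We record a pair $(\tau,m)$ by $\tau$ and the vector in $\Z^\rho$ in which each $m_j$
is repeated $\rank G_j$ times. By Proposition~\ref{step}~(1), a step replaces this
vector by $p$ times itself plus a vector depending only on $\tau$ and the digit.
Hence, by Lemma~\ref{register}, $(F^{e*}E)[x]\simeq E(\tau,m)$, where $(\tau,m)$ is a
definable function of $(q,x)$.

Finally $h^0(X,E(\tau,m))=\sum_jh^0(X,G_j(m_j\infty))$. For each of the finitely many
blocks $G$, the function $t\mapsto h^0(X,G(t\infty))$ is zero for $t\ll0$ and is
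affine linear for $t\gg0$. So it is definable.
\end{proof}

\subsection{Linear equations in Riemann-Roch spaces}

For a matrix or a vector $\Phi$ over $K$, let $\Phi^{[q]}$ be obtained by raising the
entries to the $q^{th}$ power. We identify divisors supported on $\Sigma$ with
elements of $\Z^\Sigma$, and write $L(D)=H^0(X,\sO_X(D))\subset K$.

\begin{thm}\label{system}
Let $\Phi$ be a matrix over $K$ with $N$ columns. For divisors $D_1,\ldots,D_N$
supported on $\Sigma$, let
$$h(q,D_1,\ldots,D_N)=\dim\{z\in L(D_1)\oplus\cdots\oplus L(D_N)\mid\Phi^{[q]}z=0\}.$$
\begin{enumerate}
\item For each $C_0\in\N$, the function $h$ is definable on the set where all
$\|D_i\|\leq C_0q$.
\item If the entries of $\Phi$ lie in $\F_p$, then $h$ is definable without this
restriction.
\end{enumerate}
\end{thm}
\begin{proof}
(1)\quad Let $W=\ker\Phi\subseteq K^N$. We may assume that $\rho=\dim W>0$. Let
$\{\pi_I\}_I$ be the Pl\"ucker coordinates of $W$. If $\pi_I\neq0$ then $W$ has a
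unique basis $\{v_{I,i}\}_{i\in I}$ whose coordinates in $I$ form the identity
matrix. For $j\notin I$, the $j^{th}$ coordinate of $v_{I,i}$ is
$\pm\pi_{(I\setminus i)\cup j}/\pi_I$. The vectors $v_{I,i}^{[q]}$ form a basis of
$\ker\Phi^{[q]}$.

Let ${\mathcal V}$ be the kernel of $\Phi^{[q]}$ on $\oplus_i\sO_X(D_i)$, so that
$h=h^0(X,{\mathcal V})$. Let $d_{P,i}$ be the coefficient of $P$ in $D_i$. For each
$P\in\Sigma$, let $I_P$ be the first index set, in some fixed order, which minimizes
$$q\ord_P(\pi_I)+\sum_{i\in I}d_{P,i}.$$

\vspace{5pt}
\noindent{\bf Claim}. The vectors $t_P^{-d_{P,i}}v_{I_P,i}^{[q]}$, for $i\in I_P$,
form a basis of ${\mathcal V}_P$.

\vspace{5pt}
\noindent{\underline{Proof of the claim}:}\quad Write $I=I_P$. For $j\notin I$, the
$j^{th}$ coordinate of the $i^{th}$ vector has order
$$-d_{P,i}+q\ord_P(\pi_{(I\setminus i)\cup j})-q\ord_P(\pi_I)\geq-d_{P,j},$$
by minimality. So the vectors lie in ${\mathcal V}_P$. Conversely any
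$z\in{\mathcal V}_P$ is equal to $\sum_{i\in I}z_iv_{I,i}^{[q]}$, where
$\ord_P(z_i)\geq-d_{P,i}$. This proves the claim.
\vspace{5pt}

There are finitely many possible tuples $(I_P)_P$, and each occurs on a set given by
linear inequalities in $q$ and the $d_{P,i}$. So we may fix the tuple. Let $E$ be the
bundle with generic fibre $W$ which is equal to $W\cap\sO_X^N$ outside $\Sigma$ and
has the local bases $\{v_{I_P,i}\}_{i\in I_P}$. Outside $\Sigma$, both $F^{e*}E$ and
${\mathcal V}$ are subbundles of $\sO_X^N$ with generic fibre $\ker\Phi^{[q]}$. Hence,
by the claim, ${\mathcal V}=(F^{e*}E)[x]$ with $x=(d_{P,i})_{P\in\Sigma,\,i\in I_P}$.
Now Proposition~\ref{h0} applies.

\vspace{5pt}
\noindent(2)\quad Here $h$ does not depend on $q$. So we may replace $q$ by the least
power of $p$ which is $\geq\max_i\|D_i\|$, and use (1).
\end{proof}

\section{The $F$-threshold $c^J(\fa)$}

\begin{notations}\label{ring}
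Let $R$ be a ring of complexity one. The homogeneous fractions of weight zero form a
function field $K$ in one variable over $k$. Let $X$ be its nonsingular projective
model. We choose nonzero homogeneous fractions $\chi^w$ of weight $w$, for
$w\in\Z^n$, such that $\chi^{w+w'}=\chi^w\chi^{w'}$.

We fix nonzero homogeneous generators $y_i=\eta_i\chi^{u_i}$ of the $k$-algebra $R$,
where $\eta_i\in K$ and $|u_i|>0$. Let $\sigma$ be the cone spanned by the $u_i$. We
also fix an ideal $J=(f_1,\ldots,f_r)$ and nonzero homogeneous elements
$g_1,\ldots,g_l$ of $R$. We write
$$f_i=\sum_{v\in V}\varphi_{i,v}\chi^v\quad\mbox{and}\quad g_j=\gamma_j\chi^{b_j},$$
where $V\subset\Z^n$ is finite and $\varphi_{i,v},\gamma_j\in K$. If $J$ is
homogeneous then we take the $f_i$ to be nonzero and homogeneous. For
$\alpha\in\N^l$ we have the monomial $g^\alpha=\gamma^\alpha\chi^{b(\alpha)}$, where
$b(\alpha)=\sum_j\alpha_jb_j$.

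Let $\Sigma\subset X$ be a nonempty finite set containing the zeros and poles of the
$\eta_i$, the $\gamma_j$ and the nonzero $\varphi_{i,v}$. The curve $X$, these
functions, the points of $\Sigma$ and one further point are defined over a finite
field. The dimensions in Theorem~\ref{system} do not change under extension of the
ground field. Hence that theorem is available for $X$.
\end{notations}

\subsection{The weight spaces of $R$}

The following is the usual description of $R$ by a polyhedral divisor (see [AH]). We
include the proof, which is valid in any characteristic.

\begin{lemma}\label{weights}
There is a definable function $D:\Z^n\to\Z^\Sigma$, with $\|D(w)\|=O(\|w\|+1)$, such
that $R_w=L(D(w))\chi^w$ for every $w$.
\end{lemma}
\begin{proof}
If $w\notin\sigma$ then $R_w=0$, and we put $D(w)=-\Sigma$. For $w\in\sigma$ and
$P\in X$, let
$$h_P(w)=\min\Big\{\sum_i\lambda_i\ord_P(\eta_i)\ \Big|\ \lambda_i\geq0,\
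\sum_i\lambda_iu_i=w\Big\}.$$
The minimum is over a compact polytope, since $|u_i|>0$. The function $h_P$ is
piecewise linear with rational coefficients, and it is zero for $P\notin\Sigma$.
Hence $D(w)=\sum_P\lfloor-h_P(w)\rfloor P$ is definable and has linear growth.

The space $R_w$ is spanned by monomials in the $y_i$, so it is contained in
$L(D(w))\chi^w$. Conversely let $0\neq\gamma\in L(D(w))$, and let $\mathrm v$ be the
valuation of a height one prime of $R$. On $K$ we have $\mathrm v=c\cdot\ord_P$, for
some $P\in X$ and $c\geq0$. If $(\lambda_i)_i$ attains the minimum $h_P(w)$ then
$$\mathrm v(\gamma\chi^w)\geq c\,h_P(w)+\mathrm v(\chi^w)
=\sum_i\lambda_i\,\mathrm v(y_i)\geq0.$$
Since $R$ is normal, $\gamma\chi^w\in R$.
\end{proof}

\subsection{Colon ideals of $J^{[q]}$}

For $U\subseteq\Z^n$, let $M(q,w,U)=\oplus_{u\in U}R_{w+qu}$. Since
$f_i^q=\sum_v\varphi_{i,v}^q\chi^{qv}$, the ideal $J^{[q]}$ is graded by
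$\Z^n/q\Z^n$, even if $J$ is not homogeneous. The next lemma shows that only a
bounded number of weights in each class matter.

\begin{lemma}\label{window}
Let $J$ be $\m$-primary and let $C_1\in\N$. Then there is a finite set
$U\subset\Z^n$ such that $R_{w+qu}\subseteq J^{[q]}$ for all $q$, all $w$ with
$\|w\|\leq C_1q$ and all $u\notin U$.
\end{lemma}
\begin{proof}
Choose $N$ such that every $y_i^N$ lies in $J$. Then $R_{w'}\subseteq J^{[q]}$ if
$|w'|\geq Nq\sum_i|u_i|$, and also if $w'\notin\sigma$. Hence
$R_{w+qu}\not\subseteq J^{[q]}$ implies that $w/q+u$ lies in the bounded set
$\{x\in\sigma\mid|x|\leq N\sum_i|u_i|\}$.
\end{proof}

\begin{propose}\label{colon}
Fix $h\geq1$ and a finite set $U_0\subset\Z^n$. For $w\in\Z^n$ and
$\alpha^1,\ldots,\alpha^h\in\N^l$, let
$$\lambda(q,w,\alpha^1,\ldots,\alpha^h)=\dim\{x\in M(q,w,U_0)\mid
g^{\alpha^j}x\in J^{[q]},\ \mbox{for}\ 1\leq j\leq h\}.$$
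\begin{enumerate}
\item If $J$ is $\m$-primary and $C_0\in\N$, then $\lambda$ is definable on the set
where $\|w\|$ and all $\|\alpha^j\|$ are at most $C_0q$.
\item If $J$ is homogeneous and $U_0=\{0\}$, then $\lambda$ is definable.
\end{enumerate}
\end{propose}
\begin{proof}
Let $w_j=w+b(\alpha^j)$, so that $g^{\alpha^j}x\in M(q,w_j,U_0)$.

\vspace{5pt}
\noindent(1)\quad We have $\|w_j\|\leq C_1q$ for a constant $C_1$. Choose
$U\supseteq U_0$ as in Lemma~\ref{window}, and let $U'=\{u-v\mid u\in U,\ v\in V\}$.

An element $x'\in M(q,w_j,U)$ lies in $J^{[q]}$ if and only if there are
$z_i\in M(q,w_j,U')$ such that $x'$ and $\sum_iz_if_i^q$ have the same components in
the weights $w_j+qu$, for $u\in U$. Indeed, if such $z_i$ exist then the difference
lies in $M(q,w_j,\Z^n\setminus U)\subseteq J^{[q]}$. Conversely, if
$x'=\sum_iz_if_i^q$ then only the components of the $z_i$ in $M(q,w_j,U')$ contribute
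to those weights.

Write $x=\sum_ux_u\chi^{w+qu}$, where $x_u=0$ for $u\notin U_0$. For the $j^{th}$
condition write $z_i=\gamma^{\alpha^j}\sum_{u'}z_{j,i,u'}\chi^{w_j+qu'}$. By
Lemma~\ref{weights} the unknowns range over the spaces
$$x_u\in L(D(w+qu))\quad\mbox{and}\quad
z_{j,i,u'}\in L(D(w_j+qu')+\dv\gamma^{\alpha^j}).$$
After dividing by $\gamma^{\alpha^j}$, the conditions become
\begin{equation}\label{eqs}
x_u=\sum_{i,v}\varphi_{i,v}^q\,z_{j,i,u-v},\quad\mbox{for}\quad u\in U
\quad\mbox{and}\quad1\leq j\leq h.
\end{equation}
This is a system $\Phi^{[q]}z=0$, for a fixed matrix $\Phi$ over $K$. The divisors
above are supported on $\Sigma$, are of size $O(q)$, and are definable functions of
$(q,w,\alpha^1,\ldots,\alpha^h)$.

Now $\lambda$ is the dimension of the space of solutions of (\ref{eqs}), minus the
dimension of the space of solutions with $x=0$. Both dimensions are definable, by
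Theorem~\ref{system}~(1).

\vspace{5pt}
\noindent(2)\quad Write $f_i=\varphi_i\chi^{v_i}$ and $x=x_0\chi^w$. Then
$g^{\alpha^j}x\in J^{[q]}$ if and only if $x_0=\sum_iz_{j,i}$, for some
$$z_{j,i}\in L(D(w_j-qv_i)+\dv\gamma^{\alpha^j}-q\dv\varphi_i).$$
The matrix of this system has its entries in $\F_p$. We conclude as before, using
Theorem~\ref{system}~(2).
\end{proof}

\noindent{\underline{Proof of Theorem}~A}:\quad
Let $g_1,\ldots,g_l$ generate $\fa$, and choose $N$ such that every $g_j^N$ lies in
$J$. If $g^\alpha\notin J^{[q]}$ then $\|\alpha\|<Nq$.

We apply Proposition~\ref{colon} with $h=1$, $U_0=\{0\}$ and $w=0$. As $R_0=k$, we
have $g^\alpha\notin J^{[q]}$ if and only if $\lambda(q,0,\alpha)=0$. Therefore
$$\nu^J_{\fa}(q)=\max\Big\{\sum_j\alpha_j\ \Big|\ \|\alpha\|\leq Nq\ \mbox{ and }\
\lambda(q,0,\alpha)=0\Big\}$$
is a definable function of $q$. By Lemma~\ref{growth}~(1), for $e\gg0$ we have
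$\nu^J_{\fa}(p^e)=a_ip^e+b_i$, where $a_i,b_i\in\Q$ depend only on the class $i$ of
$e$ modulo a fixed integer. Since $\nu^J_{\fa}(q)/q$ converges ([DNP]), every $a_i$
is equal to $c^J(\fa)$. This proves both assertions.\hfill$\Box$

\vspace{5pt}
\noindent{\underline{Proof of Theorem}~D}:\quad
We take the $g_i$ to be the generators $y_i$. Then $H^0_{\m}(R/J^{[q]})_w\neq0$ if and
only if there is $N\in\N$ such that
$$\dim\{x\in R_w\mid y_i^Nx\in J^{[q]}\ \mbox{for all}\ i\}>\dim(J^{[q]})_w.$$
By Proposition~\ref{colon}~(2), this is a definable condition on $(q,w)$.

The module $H^0_{\m}(R/J^{[q]})$ has finite length. Let $a(q)$ be the largest value of
$|w|$ on its weights, or $0$ if the module is zero. Then $a(q)$ is definable, so
$a(q)<Cq$ for some $C$, by Lemma~\ref{growth}~(1). The weights of $\m^{Cq}$ satisfy
$|w|\geq Cq$, and hence $\m^{Cq}$ annihilates the module.\hfill$\Box$

\section{The socle of $R/J^{[q]}$}

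We begin with the upper bound (see [Y] and [L]), for which we give a short argument.

\begin{lemma}\label{bound}
If $J$ is $\m$-primary then $s_J(e)=O(q^{d-2})$.
\end{lemma}
\begin{proof}
Since $R$ is normal and $d\geq2$, there is a regular sequence $y,z$ in $\m$. Let
${\bar R}=R/(y,z)$, and let $H_i$ be the Koszul homology of $y,z$ on $R/J^{[q]}$. The
socle is contained in $H_2$. As $R/J^{[q]}$ has finite length,
$\ell(H_2)=\ell(H_1)-\ell(H_0)\leq\ell(H_1)$.

Now $H_1=\operatorname{Tor}_1^R({\bar R},R/J^{[q]})$ is a quotient of the Koszul
homology $H_1(f_1^q,\ldots,f_r^q;{\bar R})$. The latter has length
$O(q^{\dim{\bar R}})$, by the following result of [S]: if $G_\bullet$ is a bounded
complex of finite free modules over a local ring of characteristic $p$, with homology
of finite length, and $M$ is a finitely generated module, then
$\ell(H_i(F^{e*}G_\bullet\otimes M))=O(q^{\dim M})$.
\end{proof}

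\noindent{\underline{Proof of Theorem}~B}:\quad
The socle of $R/J^{[q]}$ is graded by $\Z^n/q\Z^n$. For $w\in\{0,\ldots,q-1\}^n$, let
$s(q,w)$ be the dimension of its component in the class of $w$. Let $U_0$ be the set
given by Lemma~\ref{window} for $C_1=1$, and let $M=M(q,w,U_0)$. All the other weight
spaces in the class of $w$ lie in $J^{[q]}$. Hence
$$s(q,w)=\dim\{x\in M\mid y_ix\in J^{[q]}\ \mbox{for all}\ i\}-\dim(M\cap J^{[q]}).$$
By Proposition~\ref{colon}~(1), with the $y_i$ in the role of the $g_i$, the function
$s(q,w)$ is definable. By Lemma~\ref{weights}, $s(q,w)\leq\dim M=O(q)$.

Thus $s_J(e)$ is the number of elements in the fibre over $q=p^e$ of the definable set
$$\{(q,w,t)\mid w\in\{0,\ldots,q-1\}^n,\ 0\leq t<s(q,w)\}.$$
The theorem now follows from Lemma~\ref{growth}~(2) and Lemma~\ref{bound}.\hfill$\Box$

\vspace{5pt}
\noindent{\underline{Proof of Theorem}~C}:\quad
Let $a=p+1$. Let $A$ be the $a^{th}$ Veronese subring of $k[x,y]$, with its standard
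grading, and let $S=k[z_1,\ldots,z_{d-1}]$. The Segre product
$R=\oplus_tA_t\otimes S_t$ is a standard graded normal toric ring of dimension $d$.
We assume that $q\gg0$. All the socles below are spanned by monomials.

A monomial $x^iy^j$ of $A$ lies in $\m_A^{[q]}$ if and only if
$\lfloor i/q\rfloor+\lfloor j/q\rfloor\geq a$. So the exponents of the other monomials
of $A$ lie in the union of the $a$ rectangles with outer corners
$$((h+1)q-1,\ (a-h)q-1),\quad\mbox{for}\quad0\leq h<a.$$
At each corner the sum of the coordinates is $(a+1)q-2$. Let $\theta$ be the remainder
of this number, or equivalently of $q-2$, modulo $a$.

If $(i,j)$ lies in one of the rectangles and $i+j\leq(a+1)q-2-a$, then some generator
of $\m_A$ moves it within that rectangle. Hence the socle of $A/\m_A^{[q]}$ is its top
graded piece. It has dimension $a(\theta+1)$ and lies in degree
$$t_0=q+(q-2-\theta)/a,\quad\mbox{where}\quad q\leq t_0<2q-2.$$
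The socle of $S/\m_S^{[q]}$ is spanned by one monomial $\beta_0$, of degree
$(d-1)(q-1)\neq t_0$.

A monomial $\alpha\otimes\beta$ of $R$ lies in $\m^{[q]}$ if and only if
$\alpha\in\m_A^{[q]}$ and $\beta\in\m_S^{[q]}$. So it gives a nonzero socle element
precisely in the following two cases.

\vspace{5pt}
\noindent{Case~(1)}\quad $\alpha$ is a socle monomial of $A/\m_A^{[q]}$ and
$\beta\in(\m_S^{[q]})_{t_0}$. Since $t_0<2q$, the number of such pairs is
$$a(\theta+1)(d-1)\binom{t_0-q+d-2}{d-2}.$$

\noindent{Case~(2)}\quad $\beta=\beta_0$ and $\alpha\in\m_A^{[q]}$ has degree
$(d-1)(q-1)$. There is no such pair if $d=2$. If $d\geq3$ then this degree exceeds
$t_0$, and there are $a(d-1)(q-1)+1$ such pairs.
\vspace{5pt}

Therefore
$$\frac{s_{\m}(e)}{q^{d-2}}=\frac{(d-1)\,a\,(\theta+1)}{(d-2)!\;a^{d-2}}+\epsilon+o(1),$$
where $\epsilon=2a$ if $d=3$, and $\epsilon=0$ otherwise. Now $q\equiv(-1)^e\pmod a$.
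So $\theta+1=a$ if $e$ is even, and $\theta+1=a-2$ if $e$ is odd. Hence the limits
along the even and the odd exponents are distinct.\hfill$\Box$

\end{document}
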